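\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\xb}{\bar{x}}
\newcommand{\yv}{y^\vee}
\newcommand{\eh}{\widehat{e}}
\newcommand{\fh}{\widehat{f}}
\newcommand{\wh}{\widehat{w}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

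\title{Virtual crystals and slack coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okado, Schilling and Shimozono proved that the single row
Kirillov--Reshetikhin crystals of nonexceptional affine type can be
realized inside crystals of simply-laced type, and that this realization
preserves one dimensional sums. We give a shorter proof. An element is
recorded by its weight and a vector of slack variables, whose
$\ell^1$-norms have a fixed sum. In these coordinates all the crystals
involved, the ambient ones included, obey a single rule, and the
embeddings are linear maps. No combinatorial $R$-matrix has to be
computed.
\end{abstract}

\maketitle

\section{Introduction}

Hatayama et al.\ \cite{HKOTY,HKOTT} conjectured that the one dimensional
sums of tensor products of Kirillov--Reshetikhin crystals $B^{r,s}$ are
given by fermionic formulas. The method of virtual crystals reduces this
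problem to the simply-laced case by means of the embeddings of affine
algebras
\begin{equation}\label{eq:embed}
\begin{array}{cll}
C_n^{(1)},\ A_{2n}^{(2)},\ A_{2n}^{(2)\dagger},\ D_{n+1}^{(2)}
 &\hookrightarrow& A_{2n-1}^{(1)},\\[1mm]
B_n^{(1)},\ A_{2n-1}^{(2)} &\hookrightarrow& D_{n+1}^{(1)}.
\end{array}
\end{equation}
It was developed by Okado, Schilling and Shimozono \cite{OSS1,OSS2} from
work of Kashiwara \cite{K} and Baker \cite{B}. Their main result on
crystals in \cite{OSS2}, Theorem 3.8 there, says that the method is valid
for all tensor products of the single row crystals $B^{1,s}$. Schilling and
Shimozono \cite{SSh} used it to prove the fermionic formula for these
products.

The proof in \cite{OSS2} treats the two lines of \eqref{eq:embed} by
different means. For the first line, the image of $B^{1,s}$ is cut out by a
self-duality equation involving the $R$-matrix of type $A$. This set is shown
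to be aligned, closed and connected, and is then identified with $B^{1,s}$,
with the help of \cite{B} and \cite[Section 6]{OSS1}. For the second line
the proof uses the explicit $R$-matrices and energy functions of
\cite{HKOT} and the plactic monoids of types $B$ and $D$ \cite{L}.
Embeddings for more general $B^{r,s}$ were obtained later, by Naito and
Sagaki \cite{NS} as fixed point sets of diagram automorphisms, and in
\cite{O,SSc} from the models of \cite{FOS}; see also \cite{OSSc}.

The aim of this paper is to prove the theorem of \cite{OSS2}, for all six
embeddings at once, without any of these tools. We write a crystal element
as a pair $(w,m)$, where $w$ is its weight, $m$ is a vector of nonnegative
slack variables attached to the Dynkin nodes, and $|w|+|m|$ is fixed. In
every type and at every node, including $0$, the operator $e_i$ adds
$\alpha_i$ to $w$ and lets $m_i$ absorb the change in $|w|$. The ambient
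tensor product of type $A$ obeys the same rule. The embedding is then a
reflection or a dilation of coordinates, and alignedness is read off from
one formula for string lengths. The intrinsic energy of a single factor is
found by following one $0$-string.

Some of the ingredients are known. The passage from one factor to many,
Lemmas \ref{lem:tensor} and \ref{lem:RH}, is the argument of
\cite[Propositions 6.4 and 6.5]{OSS1}. We reprove it, since it applies to both
lines of \eqref{eq:embed} and makes explicit $R$-matrices unnecessary. The
minima that define our slack variables occur in the formulas of
\cite[Section 3.4]{OSS2}. Kodera \cite{Ko} studied $0$-arrows in types
$A_n^{(1)}$, $C_n^{(1)}$ and $D_{n+1}^{(2)}$ using the $\ell^1$-norm of the
weight, and his maps $\Theta_j$ in type $A$ amount to raising one slack variable.
Our contribution is the uniform model of Proposition \ref{pp:model} and the
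proof that results from it. From the literature we take only the definition
of $B^{1,s}$ and the general facts that are needed to define one dimensional
sums.

Section \ref{sec:crystals} recalls these facts and introduces slack
coordinates. The theorem is stated and proved in Section \ref{sec:virtual}.

\section{Crystals}\label{sec:crystals}

\subsection{Affine algebras}
Let $\geh$ be of nonexceptional affine type, with Dynkin nodes $I$ labelled as
in \cite{OSS2}. The word \emph{classical} refers to the nodes $i\ne0$. All our
weights have level zero, and we write them in terms of the standard basis
$v_1,\dots,v_N$ of $\mathbb{R}^N$. Then
$\inner{h_i}{w}=2(\alpha_i,w)/(\alpha_i,\alpha_i)$ for all $i\in I$. We put
$|w|=\sum_k|w_k|$.

In type $A_{N-1}^{(1)}$ we have $\alpha_i=v_i-v_{i+1}$ for all $i\in I$, with
subscripts modulo $N$, and weights are taken modulo $v_1+\dots+v_N$. In the other
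types $I=\{0,\dots,N\}$, $\alpha_i=v_i-v_{i+1}$ for $0<i<N$, and the remaining
roots are as follows.
\begin{equation*}
\begin{array}{c|ccccccc}
\geh & C_N^{(1)} & A_{2N}^{(2)} & A_{2N}^{(2)\dagger} & D_{N+1}^{(2)}
 & B_N^{(1)} & A_{2N-1}^{(2)} & D_N^{(1)}\\[1mm] \hline
\alpha_0 & -2v_1 & -v_1 & -2v_1 & -v_1 & -v_1-v_2 & -v_1-v_2 & -v_1-v_2\\
\alpha_N & 2v_N & 2v_N & v_N & v_N & v_N & 2v_N & v_{N-1}+v_N
\end{array}
\end{equation*}
We call the node $0$ a \emph{fork} in the last three columns, and the node $N$ a
\emph{fork} in the last column.

\subsection{Simple crystals}
By a crystal we mean the crystal base of a finite dimensional integrable
$U_q'(\geh)$-module. Thus $\ve_i(b)$ and $\vp_i(b)$ count how often $e_i$ and
$f_i$ can be applied to $b$, and $\vp_i(b)-\ve_i(b)=\inner{h_i}{\wt(b)}$. If
$i\ne j$ are not adjacent, the operators at $i$ commute with those at $j$ and
do not change $\ve_j$ or $\vp_j$.

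We use the tensor convention of \cite{OSS2}. Let $\Delta=\ve_i(b)-\vp_i(b')$.
On $b\otimes b'$ the operator $e_i$ acts on the left factor if $\Delta>0$, and
$f_i$ does so if $\Delta\ge0$; otherwise they act on the right factor. Moreover
\begin{equation}\label{eq:tensor}
\ve_i(b\otimes b')=\ve_i(b')+\max(\Delta,0),\qquad
\vp_i(b\otimes b')=\vp_i(b)+\max(-\Delta,0).
\end{equation}

The Weyl group acts on a crystal, with $s_i$ reversing each $i$-string. An
element is \emph{extremal} if every element of its orbit lies at an end of its
$i$-string for all $i$. A crystal $B$ is \emph{simple} if there is a classical
dominant weight $\la$ such that $B$ has exactly one element $u(B)$ of weight
$\la$, and all extremal elements have weights conjugate to $\la$ under the
classical Weyl group. By \cite{AK}, a simple crystal is connected, and if $B$
and $B'$ are simple then so is $B\otimes B'$, with
$u(B\otimes B')=u(B)\otimes u(B')$.

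\subsection{One dimensional sums}
Let $B$ and $B'$ be simple. By \cite[Section 4]{KMN1} (see also
\cite[Section 2]{OSS1}) there is a unique isomorphism
$R:B\otimes B'\to B'\otimes B$. It sends $u(B)\otimes u(B')$ to
$u(B')\otimes u(B)$, and it is the identity if $B=B'$. There is also a unique
function $H:B\otimes B'\to\Z$ which vanishes at $u(B)\otimes u(B')$, is constant
on classical components, and satisfies
\begin{equation}\label{eq:H}
H(e_0z)-H(z)=\begin{cases}
-1&\text{if $e_0$ acts on the left in both $z$ and $R(z)$,}\\
\phantom{-}1&\text{if $e_0$ acts on the right in both $z$ and $R(z)$,}\\
\phantom{-}0&\text{otherwise,}
\end{cases}
\end{equation}
whenever $e_0z$ is defined.

The intrinsic energy of a Kirillov--Reshetikhin crystal $B$ is
\begin{equation}\label{eq:D1}
D_B(b)=H(b\otimes b^\natural)-H(u(B)\otimes b^\natural),
\end{equation}
where $b^\natural\in B$ is a distinguished element \cite{HKOTT,OSS2}. Its only
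property that matters here is that $\vp_i(b^\natural)=0$ for $i\neq0$. Hence
$b\mapsto b\otimes b^\natural$ preserves classical arrows, and $D_B$ is constant
on classical components. In particular $D_B=0$ if $B$ is classically connected.
For tensor products one sets
\begin{equation}\label{eq:D2}
D_{B\otimes B'}(b\otimes b')=H(b\otimes b')+D_{B'}(b')+D_B(c),
\quad\text{where } R(b\otimes b')=c'\otimes c.
\end{equation}
This rule is associative, and its iteration is the intrinsic energy used in
\cite{OSS2}; see \cite[Section 2]{OSS1}. The one dimensional sum is
\begin{equation*}
X(B,\la)=\sum_b q^{D_B(b)},
\end{equation*}
where $b$ runs over the classical highest weight vectors of weight $\la$ in $B$.

\subsection{Affine crystals $B^{1,s}$}\label{ss:B1s}
We recall the crystals $B^{1,s}$, $s\ge1$, of \cite{KMN2,KKM,HKKOT}, as listed in
\cite[Section 2]{OSS2}. Most of their operators are instances of one move
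on four integers, namely
\begin{equation*}
T(p,\bar p\,;q,\bar q):\quad
\begin{cases}
\text{raise $p$ and lower $q$ by $1$}&\text{if $q>\bar q$,}\\
\text{raise $\bar q$ and lower $\bar p$ by $1$}&\text{if $q\le\bar q$.}
\end{cases}
\end{equation*}

Suppose $\geh\ne A_{N-1}^{(1)}$. The elements of $B^{1,s}$ are the vectors
$x=(x_1,\dots,x_N,x_\circ,\xb_N,\dots,\xb_1)$ of nonnegative integers such that:
\begin{itemize}
\item $x_\circ\in\{0,1\}$ if $\alpha_N=v_N$, and $x_\circ=0$ otherwise;
\item $\min(x_N,\xb_N)=0$ if $N$ is a fork;
\item $|x|=s$ if $0$ is a fork, and $s-|x|\in|\alpha_0|\Z_{\ge0}$ otherwise.
\end{itemize}
The weight of $x$ is $\sum_k(x_k-\xb_k)v_k$. The elements with $|x|=t$ form a
classical component, of highest weight $tv_1$. For $0<i<N$ the operator $e_i$ is
$T(x_i,\xb_i;x_{i+1},\xb_{i+1})$. The other operators are
\begin{equation*}
\begin{array}{ll}
\alpha_0=-v_1-v_2: & e_0=T(\xb_1,x_1;x_2,\xb_2);\\
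\alpha_0=-v_1: & \text{$e_0$ lowers $x_1$ if $x_1>\xb_1$, and raises $\xb_1$ otherwise;}\\
\alpha_0=-2v_1: & \text{$e_0$ performs the previous step twice;}\\[1mm]
\alpha_N=v_{N-1}+v_N: & e_N=T(x_{N-1},\xb_{N-1};\xb_N,x_N);\\
\alpha_N=v_N: & \text{$e_N$ moves a unit from $\xb_N$ to $x_\circ$ if $x_\circ=0$,}\\
 & \text{and from $x_\circ$ to $x_N$ if $x_\circ=1$;}\\
\alpha_N=2v_N: & \text{$e_N$ moves a unit from $\xb_N$ to $x_N$.}
\end{array}
\end{equation*}
An operator is undefined when its result lies outside the crystal.

In type $A_{N-1}^{(1)}$ the crystal $B^{1,s}$ consists of the $y\in\Z_{\ge0}^N$
with $|y|=s$. The weight is $y$, and $e_i$ moves a unit from $y_{i+1}$ to $y_i$. Its
dual $B^{N-1,s}$ consists of the $\yv\in\Z_{\ge0}^N$ with $|\yv|=s$. Here the weight
is $-\yv$, and $e_i$ moves a unit from $\yv_i$ to $\yv_{i+1}$. Both crystals are classically
connected. Since $\ve_i(\yv)=\yv_i$ and $\vp_i(y)=y_i$, the tensor rule says that
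\begin{equation*}
e_i=T(\yv_{i+1},y_{i+1};\yv_i,y_i)\quad\text{on } B^{N-1,s}\otimes B^{1,s},
\text{ for all } i\in I.
\end{equation*}

\subsection{Slack coordinates}
Attach to each node $i\in I$ a \emph{slack variable} $m_i$. If $0$ is a fork, then
$m_0$ and $m_1$ are two names for one variable. If $N$ is a fork, the same holds
for $m_N$ and $m_{N-1}$. Let $|m|$ be the sum of the variables, each counted once.

\begin{definition}
Let $\Sl_\geh(s)$ be the set of pairs $(w,m)$ with
\begin{equation*}
w\in\Z^N,\qquad m_i\in|\alpha_i|\Z_{\ge0}\quad(i\in I),\qquad |w|+|m|=s.
\end{equation*}
In type $A_{N-1}^{(1)}$ we also require $\sum_kw_k=0$. The weight of $(w,m)$ is $w$.
The operator $e_i$ replaces $w$ by $w+\alpha_i$ and $m_i$ by
$m_i+|w|-|w+\alpha_i|$, and leaves the other variables alone. It is undefined if
the new value of $m_i$ is negative.
\end{definition}

\begin{prop}\label{pp:model}
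In type $A_{N-1}^{(1)}$ we have $B^{N-1,s}\otimes B^{1,s}\cong\Sl_\geh(2s)$. In all
other types $B^{1,s}\cong\Sl_\geh(s)$.
\end{prop}

\begin{proof}
In type $A_{N-1}^{(1)}$ put $w=y-\yv$ and $m_i=2\min(y_{i+1},\yv_{i+1})$. In the
other types put $w_k=x_k-\xb_k$ and
\begin{align*}
m_i&=2\min(x_i,\xb_i) &&\text{for $0<i<N$,}\\
m_N&=2\min(x_N,\xb_N)+x_\circ &&\text{if $N$ is not a fork,}\\
m_0&=s-|x| &&\text{if $0$ is not a fork.}
\end{align*}
Two integers $p,\bar p$ are determined by their difference and their minimum, and
$p+\bar p=|p-\bar p|+2\min(p,\bar p)$. So these formulas define bijections of the
underlying sets. They also make sense when some entries are negative or
$|x|>s$, and this happens exactly when some slack variable is negative.

Each rule for $e_i$ in subsection \ref{ss:B1s} adds $\alpha_i$ to $w$. It remains to
see that it changes no slack variable but $m_i$, whose new value is then forced by
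the value of $|w|+|m|$. The move $T$ preserves $p+\bar p+q+\bar q$ and
$\min(q,\bar q)$. So it affects only the variable $2\min(p,\bar p)$, which in each
instance is $m_i$. The two other rules for $e_0$ involve only $x_1,\xb_1$ and
preserve their minimum. The two other rules for $e_N$ involve only
$x_N,x_\circ,\xb_N$ and preserve their sum.
\end{proof}

From now on we identify the crystals in Proposition \ref{pp:model}. Let $K_i$ be the
set of coordinates in which $\alpha_i$ is nonzero. For $b=(w,m)$ define
\begin{equation}\label{eq:ell}
\ell_i(b)=\frac{2}{|\alpha_i|}\Bigl(m_i+\sum_{k\in K_i}|w_k|\Bigr).
\end{equation}

\begin{lemma}\label{lem:string}
For $b=(w,m)$ and $i\in I$,
\begin{equation*}
2\ve_i(b)=\ell_i(b)-\inner{h_i}{w},\qquad 2\vp_i(b)=\ell_i(b)+\inner{h_i}{w}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $a=\inner{h_i}{w}$ and $g(t)=\frac2{|\alpha_i|}\sum_{k\in K_i}|(w+t\alpha_i)_k|$.
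After $t\in\Z$ steps along the $i$-string, the value of $m_i$ is
$\frac{|\alpha_i|}2(\ell_i(b)-g(t))$. If $K_i$ has one element, then $g(t)=|a+2t|$.
If it has two, the identity $|p|+|q|=\max(|p+q|,|p-q|)$ gives
$g(t)=\max(|a+2t|,c)$ with a constant $c\le g(0)\le\ell_i(b)$. In both cases
$m_i$ is nonnegative exactly when $|a+2t|\le\ell_i(b)$. Finally
$\ell_i(b)\equiv g(0)\equiv a\pmod 2$, because $m_i\in|\alpha_i|\Z$.
\end{proof}

Suppose that $\geh\ne A_{N-1}^{(1)}$ and $0$ is not a fork, and let $d=|\alpha_0|$. The
classical highest weight vectors of $B^{1,s}$ are the elements $u_k$, $0\le k\le s/d$,
with $w=(s-dk)v_1$, $m_0=dk$, and all other slack variables zero. They lie on a
single $0$-string: by the rule for $e_0$ and Lemma \ref{lem:string},
\begin{equation}\label{eq:uk}
u_k=e_0^ku_0,\qquad \vp_0(u_k)=k,\qquad \ve_0(u_k)=2s/d-k.
\end{equation}

This also gives a quick check of the following special case of a theorem of
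Okado \cite{O}.

\begin{lemma}\label{lem:simple}
The crystals $B^{1,s}$, and $B^{N-1,s}$ in type $A_{N-1}^{(1)}$, are simple. Outside
type $A_{N-1}^{(1)}$ we have $u(B^{1,s})=(sv_1,0)$.
\end{lemma}

\begin{proof}
An extremal element is conjugate, under the classical Weyl group, to an extremal
element of dominant weight, which must be a classical highest weight vector. This
settles the classically connected crystals. In the other cases $u_k$ is not
extremal for $k>0$, by \eqref{eq:uk}, and $u_0$ is the only element of weight $sv_1$.
\end{proof}

\section{Virtual crystals}\label{sec:virtual}

\subsection{Embeddings of affine algebras}
Fix one of the embeddings $X\hookrightarrow Y$ in \eqref{eq:embed}. Each node
$i\in I^X=\{0,\dots,n\}$ is assigned a set $\iota(i)\subset I^Y$ and a factor
$\gamma_i$. In our notation the definitions of \cite{OSS2} read as follows, where
$\alpha_0$ and $\alpha_n$ are roots of $X$.
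\begin{itemize}
\item Let $Y=A_{2n-1}^{(1)}$. Then $\iota(i)=\{i,2n-i\}$ modulo $2n$. We have
$\gamma_0=|\alpha_0|$, $\gamma_n=|\alpha_n|$, and $\gamma_i=1$ for $0<i<n$.
\item Let $Y=D_{n+1}^{(1)}$. Then $\iota(i)=\{i\}$ for $i<n$ and
$\iota(n)=\{n,n+1\}$. We have $\gamma_i=2/|\alpha_n|$ for $i<n$, and $\gamma_n=1$.
\end{itemize}
The sets $\iota(i)$ partition $I^Y$, no $\iota(i)$ contains two adjacent nodes,
and $\iota(0)=\{0\}$. The embedding $\Psi$ of weight lattices sends $\La_i$ to
$\gamma_i\sum_{j\in\iota(i)}\La_j$. In other words
$\inner{h_j}{\Psi(\la)}=\gamma_i\inner{h_i}{\la}$ for $j\in\iota(i)$.

\subsection{Virtual crystals}
The virtual operators on a $Y$-crystal $\Vh$ are
\begin{equation*}
\eh_i=\prod_{j\in\iota(i)}e_j^{\gamma_i},\qquad
\fh_i=\prod_{j\in\iota(i)}f_j^{\gamma_i}\qquad(i\in I^X).
\end{equation*}
If $V\subset\Vh$ is closed under these operators, and they make it isomorphic to an
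$X$-crystal, then $(V,\Vh)$ is a \emph{virtual crystal}. It is \emph{simple} if $V$
and $\Vh$ are. It is \emph{aligned} if, for all $b\in V$ and $i\in I^X$, the numbers
$\ve_j(b)$ with $j\in\iota(i)$ are equal and divisible by $\gamma_i$, and likewise
the numbers $\vp_j(b)$. The virtual one dimensional sum is
\begin{equation*}
X^v(V,\la)=\sum_b q^{D_{\Vh}(b)/\gamma_0},
\end{equation*}
where $b$ runs over the elements of $V$ of weight $\Psi(\la)$ on which $\eh_i$ is
undefined for all $i\ne0$.

As in \cite[Sections 3.3 and 3.4]{OSS2}, the ambient crystal for a single row is
\begin{equation*}
\Vh^{1,s}=\begin{cases}
B_Y^{2n-1,s}\otimes B_Y^{1,s}=\Sl_Y(2s)&\text{if $Y=A_{2n-1}^{(1)}$,}\\[1mm]
B_Y^{1,\gamma_0s}=\Sl_Y(\gamma_0s)&\text{if $Y=D_{n+1}^{(1)}$.}
\end{cases}
\end{equation*}
It is simple by Lemma \ref{lem:simple}. Let $V^{1,s}$ be the set of elements that can be
reached from $u(\Vh^{1,s})$ by virtual operators.

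\begin{theorem}[{\cite[Theorem 3.8]{OSS2}}]\label{thm:main}
For each embedding in \eqref{eq:embed} the following hold.
\begin{enumerate}
\item[(V1)] For all $s\ge1$, $(V^{1,s},\Vh^{1,s})$ is a simple aligned virtual crystal.
\item[(V2)] There is an isomorphism $\Psi:B_X^{1,s}\to V^{1,s}$ that carries $e_i,f_i$ to
$\eh_i,\fh_i$ for all $i\in I^X$.
\item[(V3)] Let $B=B_X^{1,s_L}\otimes\dots\otimes B_X^{1,s_1}$, and let $(V,\Vh)$ be the
tensor product of the corresponding pairs $(V^{1,s_k},\Vh^{1,s_k})$. Then
$X^v(V,\la)=X(B,\la)$ for every classical dominant weight $\la$ of $X$.
\end{enumerate}
\end{theorem}

Parts (V1) and (V2) are proved in subsection \ref{ss:row}, and (V3) in subsection
\ref{ss:energy}. We use the following formulation from \cite{SSh}. An injection $\Psi$ of
an $X$-crystal $B$ into a $Y$-crystal $\Bh$ is an \emph{aligned embedding} if, for
$b\in B$, $i\in I^X$ and $j\in\iota(i)$,
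\begin{gather}
\ve_j(\Psi(b))=\gamma_i\ve_i(b),\qquad \vp_j(\Psi(b))=\gamma_i\vp_i(b),\label{eq:A1}\\
\Psi(e_ib)=\eh_i\Psi(b)\quad\text{whenever $e_ib$ is defined.}\label{eq:A2}
\end{gather}
By \eqref{eq:A1}, $\wt(\Psi(b))=\Psi(\wt(b))$, and $\eh_i$ or $\fh_i$ is defined on $\Psi(b)$
exactly when $e_i$ or $f_i$ is defined on $b$. Inverting \eqref{eq:A2} gives
$\Psi(f_ib)=\fh_i\Psi(b)$. So $(\Psi(B),\Bh)$ is an aligned virtual crystal isomorphic
to $B$.

\subsection{Virtual crystals $V^{1,s}$}\label{ss:row}
For $(w,m)\in\Sl_X(s)$ define $\Psi(w,m)=(\wh,\mh)$ as follows, where $j\in\iota(i)$:
\begin{equation}\label{eq:Psi}
\begin{aligned}
Y&=A_{2n-1}^{(1)}: & \wh&=(w_1,\dots,w_n,-w_n,\dots,-w_1), &
\mh_j&=\begin{cases}m_i&\text{if }0<i<n,\\ 2m_i&\text{if }i=0,n;\end{cases}\\
Y&=D_{n+1}^{(1)}: & \wh&=\gamma_0\,(w_1,\dots,w_n,0), & \mh_j&=\gamma_0m_i.
\end{aligned}
\end{equation}
All $\mh_j$ are even, and $|w|+|m|$ is multiplied by $2$ in the first case and by
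$\gamma_0$ in the second. Thus $\Psi$ is an injection $B_X^{1,s}\to\Vh^{1,s}$. It sends
$u(B_X^{1,s})=(sv_1,0)$ to $u(\Vh^{1,s})$. Note also that the linear map $w\mapsto\wh$
sends $\alpha_i$ to $\gamma_i\sum_{j\in\iota(i)}\alpha_j$.

\begin{prop}\label{pp:row}
The map \eqref{eq:Psi} is an aligned embedding.
\end{prop}

\begin{proof}
Let $b=(w,m)$ and $j\in\iota(i)$. Substituting \eqref{eq:Psi} into \eqref{eq:ell} gives
\begin{equation*}
\begin{array}{ll|l|l}
Y & i & \inner{h_j}{\wh} & \ell_j(\Psi(b))\\ \hline
A_{2n-1}^{(1)} & 0<i<n & w_i-w_{i+1} & m_i+|w_i|+|w_{i+1}|\\
 & i=0 & -2w_1 & 2(m_0+|w_1|)\\
 & i=n & 2w_n & 2(m_n+|w_n|)\\ \hline
D_{n+1}^{(1)} & i<n & \gamma_0\inner{h_i}{w} & \gamma_0\ell_i(b)\\
 & i=n & \gamma_0w_n & \gamma_0(m_n+|w_n|)
\end{array}
\end{equation*}
In each row the two entries are $\gamma_i\inner{h_i}{w}$ and $\gamma_i\ell_i(b)$. So
\eqref{eq:A1} follows from Lemma \ref{lem:string}.

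Suppose $e_ib$ is defined. Then so is $\eh_i\Psi(b)$, by \eqref{eq:A1}. The elements
$\eh_i\Psi(b)$ and $\Psi(e_ib)$ have the same weight. Both agree with $\Psi(b)$ in all
slack variables other than the $\mh_j$ with $j\in\iota(i)$. For these $j$, both have
$j$-string length $\ell_j=\ve_j+\vp_j$ equal to $\gamma_i\ell_i(b)$. Since the weight and
$\ell_j$ determine $\mh_j$, the two elements are equal.
\end{proof}

The crystal $B_X^{1,s}$ is simple, hence connected, so its image is the set generated by
$u(\Vh^{1,s})$, which is $V^{1,s}$. This proves (V1) and (V2).

\begin{example}
Let $X=C_2^{(1)}$ and $s=5$, and let $b$ be the row $1\,2\,\bar1$. Then $w=(0,1)$ and
$(m_0,m_1,m_2)=(2,2,0)$. Its image $\Psi(b)=((0,1,-1,0),(4,2,0,2))$ has $y=(2,2,0,1)$ and
$\yv=(2,1,1,1)$. We find $e_0b=((-2,1),(0,2,0))$ and
$e_0^2\Psi(b)=((-2,1,-1,2),(0,2,0,2))=\Psi(e_0b)$.
\end{example}

\begin{remark}
The image of $\Psi$ can be read off from \eqref{eq:Psi}. For $Y=A_{2n-1}^{(1)}$ it is given
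by the mirror symmetry $\wh_{2n+1-k}=-\wh_k$, $\mh_{2n-j}=\mh_j$, together with
$\mh_0\in2\gamma_0\Z$ and $\mh_n\in2\gamma_n\Z$. The mirror symmetry is the self-duality
equation of \cite[Section 3.4]{OSS2}, written in slack coordinates.
\end{remark}

\subsection{Virtual energy}\label{ss:energy}
In the next two lemmas $\Psi:B\to\Bh$ and $\Psi':B'\to\Bh'$ are aligned embeddings.

\begin{lemma}\label{lem:tensor}
The map $\Psi\otimes\Psi'$ is an aligned embedding. If $e_i(b\otimes b')$ is defined, then
every operator $e_j$ in the product $\eh_i$, applied to $\Psi(b)\otimes\Psi'(b')$, acts on
the side on which $e_i$ acts in $b\otimes b'$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:A1} follows from \eqref{eq:tensor}. Let $\Delta=\ve_i(b)-\vp_i(b')$. At
a node $j\in\iota(i)$ the corresponding difference starts at $\gamma_i\Delta$. Each
application of $e_j$ lowers it by one, and the other node of $\iota(i)$, if there is one,
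does not affect it. So before each of the $\gamma_i$ applications of $e_j$ it is positive if
$\Delta>0$, and nonpositive if $\Delta\le0$. This proves the second assertion, and
\eqref{eq:A2} follows.
\end{proof}

\begin{lemma}\label{lem:RH}
Suppose the four crystals are simple, $\Psi(u(B))=u(\Bh)$ and $\Psi'(u(B'))=u(\Bh')$. Let
$\Rh$ and $\Hh$ be the $R$-matrix and local energy of $\Bh\otimes\Bh'$. Then
\begin{equation*}
\Rh\circ(\Psi\otimes\Psi')=(\Psi'\otimes\Psi)\circ R,\qquad
\Hh\circ(\Psi\otimes\Psi')=\gamma_0H.
\end{equation*}
\end{lemma}

\begin{proof}
Both identities hold at $u(B)\otimes u(B')$, and $B\otimes B'$ is connected. The two sides of
the first identity carry $e_i,f_i$ to $\eh_i,\fh_i$, so they agree everywhere. The two sides of
the second are constant along classical arrows. Consider an arrow from $z$ to $e_0z$. By Lemma
\ref{lem:tensor} and the first identity, each step of $\eh_0=e_0^{\gamma_0}$ acts on the
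image of $z$ on the same side as $e_0$ acts on $z$, and likewise for $R(z)$. By
\eqref{eq:H}, each of these $\gamma_0$ steps changes $\Hh$ by $H(e_0z)-H(z)$.
\end{proof}

It remains to compare the intrinsic energies of a single factor.

\begin{prop}\label{pp:D}
For $b\in B_X^{1,s}$ we have $D_{\Vh^{1,s}}(\Psi(b))=\gamma_0D_{B_X^{1,s}}(b)$.
\end{prop}

\begin{proof}
If $Y=D_{n+1}^{(1)}$, both crystals are classically connected and both sides vanish. Let
$Y=A_{2n-1}^{(1)}$, so that \eqref{eq:uk} holds with $d=\gamma_0$. By \eqref{eq:D2},
$D_{\Vh^{1,s}}$ is the local energy $H_Y$ of $B_Y^{2n-1,s}\otimes B_Y^{1,s}$. Both sides are
therefore constant on the classical components of $B_X^{1,s}$, and it suffices to show that
\begin{equation*}
H_Y(\Psi(u_k))=-\gamma_0k,\qquad D_{B_X^{1,s}}(u_k)=-k\qquad(0\le k\le s/\gamma_0).
\end{equation*}

Write $u(\Vh^{1,s})=u'\otimes u''$. Both $u'$ and $u''$ have $\ve_0=s$ and $\vp_0=0$. So
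the first $s$ applications of $e_0$ act on the left, both in $u'\otimes u''$ and in
$R(u'\otimes u'')=u''\otimes u'$. Since $\Psi(u_k)=e_0^{\gamma_0k}(u'\otimes u'')$, the first
formula follows from \eqref{eq:H}.

Let $u_l$ be the highest weight vector of the classical component whose lowest weight vector is
$b^\natural$. Classical lowering operators take $u_k\otimes b^\natural$ to the tensor product of
the two lowest weight vectors. That element lies in the classical component of $u_k\otimes u_l$,
so $H(u_k\otimes b^\natural)=H(u_k\otimes u_l)$. If $k+1\le s/\gamma_0$, then \eqref{eq:uk} gives
$\ve_0(u_k)>s/\gamma_0\ge\vp_0(u_l)$, so $e_0$ acts on the left in $u_k\otimes u_l$. As $R$ is the
identity here, $H(u_{k+1}\otimes u_l)=H(u_k\otimes u_l)-1$. The second formula now follows from
\eqref{eq:D1}.
\end{proof}

\begin{proof}[Proof of (V3)]
Let $\Psi:B\to\Vh$ be the tensor product of the maps \eqref{eq:Psi}. By Proposition \ref{pp:row}
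and Lemma \ref{lem:tensor} it is an aligned embedding. Its image is $V$, and it sends $u(B)$ to
$u(\Vh)$. We claim that
\begin{equation*}
D_{\Vh}(\Psi(b))=\gamma_0D_B(b)\qquad\text{for all }b\in B.
\end{equation*}
For $L=1$ this is Proposition \ref{pp:D}. For $L>1$, split off one factor and apply
\eqref{eq:D2} in both types. By Lemma \ref{lem:RH} and induction, each of the three terms in type
$Y$ is $\gamma_0$ times the corresponding term in type $X$. This proves the claim. Finally, $\Psi$
maps the index set of $X(B,\la)$ bijectively onto that of $X^v(V,\la)$. Hence the two sums agree
term by term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} T.~Akasaka and M.~Kashiwara,
\emph{Finite-dimensional representations of quantum affine algebras},
Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem{B} T.~H.~Baker,
\emph{Zero actions and energy functions for perfect crystals},
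Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 533--572.

\bibitem{FOS} G.~Fourier, M.~Okado and A.~Schilling,
\emph{Kirillov--Reshetikhin crystals for nonexceptional types},
Adv. Math. \textbf{222} (2009), 1080--1116.

\bibitem{HKKOT} G.~Hatayama, Y.~Koga, A.~Kuniba, M.~Okado and T.~Takagi,
\emph{Finite crystals and paths},
Adv. Stud. Pure Math. \textbf{28} (2000), 113--132.

\bibitem{HKOT} G.~Hatayama, A.~Kuniba, M.~Okado and T.~Takagi,
\emph{Combinatorial $R$ matrices for a family of crystals: $B_n^{(1)}$, $D_n^{(1)}$,
$A_{2n}^{(2)}$, and $D_{n+1}^{(2)}$ cases},
J. Algebra \textbf{247} (2002), 577--615.

\bibitem{HKOTT} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Z.~Tsuboi,
\emph{Paths, crystals and fermionic formulae},
MathPhys Odyssey 2001, Birkh\"auser, 2002, 205--272.

\bibitem{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
\emph{Remarks on fermionic formula},
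Contemp. Math. \textbf{248} (1999), 243--291.

\bibitem{KKM} S.-J.~Kang, M.~Kashiwara and K.~C.~Misra,
\emph{Crystal bases of Verma modules for quantum affine Lie algebras},
Compositio Math. \textbf{92} (1994), 299--325.

\bibitem{KMN1} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and A.~Nakayashiki,
\emph{Affine crystals and vertex models},
Int. J. Mod. Phys. A \textbf{7}, Suppl. 1A (1992), 449--484.

\bibitem{KMN2} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and A.~Nakayashiki,
\emph{Perfect crystals of quantum affine Lie algebras},
Duke Math. J. \textbf{68} (1992), 499--607.

\bibitem{K} M.~Kashiwara,
\emph{Similarity of crystal bases},
Contemp. Math. \textbf{194} (1996), 177--186.

\bibitem{Ko} R.~Kodera,
\emph{A generalization of adjoint crystals for the quantized affine algebras of type
$A_n^{(1)}$, $C_n^{(1)}$ and $D_{n+1}^{(2)}$}, arXiv:0802.3964.

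\bibitem{L} C.~Lecouvey,
\emph{Schensted-type correspondences and plactic monoids for types $B_n$ and $D_n$},
J. Algebraic Combin. \textbf{18} (2003), 99--133.

\bibitem{NS} S.~Naito and D.~Sagaki,
\emph{Construction of perfect crystals conjecturally corresponding to Kirillov--Reshetikhin
modules over twisted quantum affine algebras}, arXiv:math/0503287.

\bibitem{O} M.~Okado,
\emph{Simplicity and similarity of Kirillov--Reshetikhin crystals}, arXiv:1212.0353.

\bibitem{OSSc} M.~Okado, A.~Schilling and T.~Scrimshaw,
\emph{Rigged configuration bijection and proof of the $X=M$ conjecture for nonexceptional
affine types}, arXiv:1707.04876.

\bibitem{OSS1} M.~Okado, A.~Schilling and M.~Shimozono,
\emph{Virtual crystals and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and
$C_n^{(1)}$}, Represent. Theory \textbf{7} (2003), 101--163; arXiv:math/0105017.

\bibitem{OSS2} M.~Okado, A.~Schilling and M.~Shimozono,
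\emph{Virtual crystals and Kleber's algorithm},
Comm. Math. Phys. \textbf{238} (2003), 187--209; arXiv:math/0209082.

\bibitem{SSc} A.~Schilling and T.~Scrimshaw,
\emph{Crystal structure on rigged configurations and the filling map}, arXiv:1409.2920.

\bibitem{SSh} A.~Schilling and M.~Shimozono,
\emph{$X=M$ for symmetric powers},
J. Algebra \textbf{295} (2006), 562--610; arXiv:math/0412376.

\end{thebibliography}

\end{document}
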